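# Locally Private Heavy Hitters without Graph Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bun, Nelson, and Stemmer showed that heavy hitters can be found under $\varepsilon$-local differential privacy with the optimal error $O\big(\frac1\varepsilon\sqrt{n\log(|X|/\beta)}\big)$, using near-linear server time and polylogarithmic work per user. Their proof depends on the cluster-preserving clustering theorem of Larsen, Nelson, Nguyen, and Thorup.

We give a short proof of the full theorem from textbook facts. Our protocol keeps one noisy table on each edge of an expander. Clustering is replaced by a semidefinite program with nearest-neighbor rounding, and the probabilistic analysis reduces to Hoeffding's inequality and one moment estimate.

## 1 Introduction

Each of $n$ users holds an element of a large domain $X$, and an untrusted server wants to learn which elements are popular. In the *local model* of differential privacy (LDP), the server sees only a randomized message from each user. A protocol has *error* $\Delta$ and *failure probability* $\beta$ if, with probability at least $1-\beta$, it produces a short list containing every element held by $\Delta$ or more users, together with accurate counts. Since $X$ is too large to search, the server has to reconstruct the popular elements from the messages.

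Improving on Bassily and Smith [4] and Bassily et al. [3], Bun, Nelson, and Stemmer [5, Theorem 3.13] obtained error $O\big(\frac1\varepsilon\sqrt{n\log(|X|/\beta)}\big)$. Their server uses time $\tilde O(n)$ and memory $\tilde O(\sqrt n)$, and each user needs $\tilde O(1)$ resources. They also proved that this error is optimal. Wu and Wirth [14] later gave a simpler protocol, but its error is
$$O\Big(\tfrac1\varepsilon\sqrt{n\log|X|\cdot\big(1+\tfrac{\log(1/\beta)}{\log n}\big)}\Big).$$
This is optimal for $\beta\ge n^{-O(1)}$, and loses a factor of $\sqrt{\log|X|/\log n}$ at $\beta=1/|X|$. To our knowledge, the argument of [5] has remained the only one for the full theorem.

In this work we give a simpler proof of that theorem, stated below as Theorem 3.9. We use no result of [5] or of the heavy-hitters papers on which it builds. Table 1 compares the two proofs.

| **Step** | This work | Bun, Nelson, and Stemmer [5] |
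|---|---|---|
| Reassembling heavy elements | One semidefinite program per bucket, then nearest neighbors (Lemma 3.8) | A reduction to spectral clusters, then the clustering theorem of [11] (recursive spectral partitioning with local search) |
| Sampling and privacy noise | One event, by Hoeffding's inequality | Three events, by Poisson approximation and the oracle of [3] |
| Hash collisions | One event, by a moment estimate | Four events, using limited-independence Chernoff and Bernstein bounds |
| Final counts | A corollary of the same noise bound | A second guarantee for the oracle of [3] |

Table 1: Ingredients of the two proofs. Both also use hash functions, an expander, and an error-correcting code.

We do not optimize constants or logarithmic factors, and we make no claim of a practical speedup.

### 1.1 Overview of the Proof

Elements are hashed into buckets, and each element is encoded as a word $w$ whose positions are the vertices of an expander. Each user is assigned a random edge $(a,b)$ and privately reports her bucket and the pair $(w_a,w_b)$. For each bucket and edge, the server thus obtains a noisy matrix of counts.

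The server marks the entries that are the strict maximum of both their row and their column. These entries always form a matching. Moreover, the word of a heavy element agrees with the matchings on almost all edges. It remains to list, approximately, all words with this property.

To do so, we give each (position, symbol) pair a unit vector. Symbols at the same position must be orthogonal, and matched symbols are made as close as possible. The vectors of a nearly consistent word are then close to one another, since otherwise we could improve the solution by moving all of them to one new direction. A typical one of these vectors therefore reveals most of the word.

## 2 Preliminaries from Differential Privacy

**Notations.** User $i$ holds $x_i\in X$. We write $S=(x_1,\dots,x_n)$ and $f_S(x)=|\{i:x_i=x\}|$. Throughout, $n,|X|\ge2$ and $\varepsilon,\beta\in(0,1]$, and logarithms are in base 2. The notation $\tilde O$ hides polynomials in $\log n$ and $\log|X|$.

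We consider non-interactive protocols with public randomness. The public randomness is read-only and is not charged to working memory.

**Definition 2.1.** *A protocol is $\varepsilon$-LDP if, for every value of the public randomness, the algorithm $\mathcal A_i$ that produces the message of user $i$ satisfies $\Pr[\mathcal A_i(x)=y]\le e^\varepsilon\Pr[\mathcal A_i(x')=y]$ for all $i,x,x',y$.*

Running two $\frac\varepsilon2$-LDP protocols with independent coins is $\varepsilon$-LDP, because the probabilities multiply.

## 3 An Optimal Heavy-Hitters Protocol from Matchings

### 3.1 Existing Techniques

The outer design comes from Larsen et al. [11] and its private version [5]: hash into buckets, tag the symbols of a codeword with hash values, and link the symbols along an expander. Expander links appeared earlier in work of Gilbert et al. [7]. Our users apply the standard Hadamard form of randomized response (see [1, 3]). Wu and Wirth [14] avoided Poisson approximation by bounding the total deviation of a random partition of the users. Lemma 3.6 is in the same spirit, and covers the privacy noise as well.

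A system of matchings on the edges of a graph is a *unique game*. Arora et al. [2] used the spectral gap to find one good assignment for a unique game on an expander. Dinur et al. [6] used such games for list decoding. They find all good assignments by removing one at a time, and their error bound deteriorates with each removal. We need a bound that does not depend on the alphabet size.

We obtain it from the "crude SDP" of Kolla, Makarychev, and Makarychev [10], with its triangle inequalities dropped. Our analysis follows that of McKenzie, Mehta, and Trevisan [12] for semi-random independent sets: move the planted set to a new orthogonal direction, and round by trying every vector as a center. Our contribution is to show that this argument can replace cluster-preserving clustering, and to arrange the protocol so that little else needs proof.

### 3.2 Additional Preliminaries

These five standard facts are all that we assume in this section.

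**Fact 3.1** (Hoeffding). *If $Z$ is a sum of $n$ independent random variables in $[-c,c]$, then $\Pr[Z-\mathbb EZ>\tau]\le\exp(-\tau^2/2nc^2)$ for all $\tau>0$.*

**Fact 3.2** (Polynomial hashing). *For every $k$ and every power of two $B$, there is a $k$-wise independent family of functions $X\to[B]$ with description length and evaluation time $\mathrm{poly}(k,\log|X|,\log B)$.*

**Fact 3.3** (Reed–Solomon codes). *Let $s\le M\le q$, where $q$ is a power of two and $q^s\ge|X|$. There is a code $\mathrm{Enc}:X\to[q]^M$ that can be encoded, and decoded from up to $(M-s)/2$ errors, in time $\mathrm{poly}(q)$.*

**Fact 3.4** (Margulis–Gabber–Galil expanders; see [9, Section 8]). *For every perfect square $M$, there is an explicit 8-regular multigraph on $[M]$ whose adjacency matrix has second largest eigenvalue at most $5\sqrt2$.*

Let $F$ be the multiset of non-loop edges of this graph, oriented arbitrarily. Then $|F|\le4M$, and each vertex lies on at most 8 edges. The spectral gap is at least $8-5\sqrt2>2/3$. Hence any vectors $u_1,\dots,u_M$ with mean $\bar u$ satisfy
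$$\frac1M\sum_{a,b\in[M]}\|u_a-u_b\|^2=2\sum_{a\in[M]}\|u_a-\bar u\|^2\le3\sum_{(a,b)\in F}\|u_a-u_b\|^2.\tag{1}$$

**Fact 3.5** (Semidefinite programming; see [8]). *Consider the positive semidefinite matrices whose diagonal blocks, of prescribed sizes, are identity matrices. Given a linear objective with integer coefficients, one can find in deterministic polynomial time such a matrix whose value is within 1 of the maximum.*

This is the ellipsoid method applied to a bounded convex body with the identity matrix in its relative interior. Mixing the output slightly with the identity makes it exactly feasible.

### 3.3 Private Tables

Let $\varphi_1,\dots,\varphi_R:X\to D$ be public maps, where $D=\{0,1\}^d$. The following protocol estimates all the counts $f_r(c)=|\{i:\varphi_r(x_i)=c\}|$.

---

**Algorithm** `Tables`$(\varphi_1,\dots,\varphi_R)$

**Public randomness:** Independent uniform $r_i\in[R]$ and $\alpha_i\in D$ for each user $i$.

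1. Let $\rho=\varepsilon/5$. User $i$ computes $(-1)^{\langle\alpha_i,\varphi_{r_i}(x_i)\rangle}$, negates it with probability $\frac{1-\rho}2$, and sends the result $\xi_i$.
2. For all $r\in[R]$ and $c\in D$, the server computes $T_r(c)=\frac R\rho\sum_{i:\,r_i=r}\xi_i\,(-1)^{\langle\alpha_i,c\rangle}$.

---

The protocol is $\frac\varepsilon2$-LDP, as $\frac{1+\rho}{1-\rho}\le1+\frac\varepsilon2$. To compute the tables, the server adds each $\xi_i$ to a counter indexed by $(r_i,\alpha_i)$ and applies one fast Walsh–Hadamard transform per table. Up to logarithmic factors, this takes time $n+R|D|$ and memory $R|D|$.

We only need to control the *average* error of the tables.

**Lemma 3.6.** *Fix nonempty sets $C_1,\dots,C_R\subseteq D$ of size at most $K$, and let $\gamma\in(0,1)$. With probability at least $1-\gamma$,*
$$\frac1R\sum_{r=1}^R\max_{c\in C_r}|T_r(c)-f_r(c)|\le\tau:=\frac6\varepsilon\sqrt{n\big(R\log(2K)+\log(1/\gamma)\big)}.$$

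*Proof.* By orthogonality of characters, $\mathbb E\,T_r(c)=f_r(c)$. Fix cells $c_r\in C_r$ and signs $\sigma_r\in\{\pm1\}$. Then
$$\frac1R\sum_r\sigma_rT_r(c_r)=\frac1\rho\sum_{i=1}^n\sigma_{r_i}\,\xi_i\,(-1)^{\langle\alpha_i,c_{r_i}\rangle}$$
is a sum of $n$ independent variables in $[-1/\rho,1/\rho]$. It exceeds its mean by more than $\tau$ with probability at most $\exp(-\rho^2\tau^2/2n)\le\gamma(2K)^{-R}$. Take a union bound over the at most $(2K)^R$ choices of cells and signs. $\square$

The usual median trick now gives a frequency oracle.

**Corollary 3.7** (Algorithm `Oracle`). *Let $\gamma\in(0,\frac12]$ and $R=8\lceil\log(2/\gamma)\rceil$, and let $d\ge0$ be least with $2^d\ge2^9\sqrt{n/R}$. Run* `Tables` *with $R$ independently chosen, pairwise independent maps $\varphi_r:X\to\{0,1\}^d$. There is $\Delta_0=O\big(\frac1\varepsilon\sqrt{n\log(1/\gamma)}\big)$ such that the following holds for each fixed $x$ with probability at least $1-\gamma$. More than $3R/4$ of the values $T_r(\varphi_r(x))$ are within $\Delta_0$ of $f_S(x)$, and hence so is their median $\hat f(x)$.*

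*Proof.* By Markov's inequality, the nonnegative excess $f_r(\varphi_r(x))-f_S(x)$ is above $\sqrt{nR}$ with probability at most $2^{-9}$, independently for each $r$. This happens for $R/8$ or more indices with probability at most $2^R2^{-9R/8}\le\gamma/2$.

Now fix the maps, and apply Lemma 3.6 with $C_r=\{\varphi_r(x)\}$ and failure probability $\gamma/2$. When its bound holds, fewer than $R/8$ tables err by more than $8\tau$ at these cells. Take $\Delta_0=8\tau+\sqrt{nR}$. $\square$

### 3.4 Recovering Words from Matchings

Let $\Sigma$ be an alphabet. A *matching* is a set $\pi\subseteq\Sigma\times\Sigma$ in which no two pairs share a first coordinate or share a second coordinate. Given a matching $\pi_e$ for each $e\in F$, we say that a word $w\in\Sigma^M$ *violates* the edge $e=(a,b)$ if $(w_a,w_b)\notin\pi_e$.

---

**Algorithm** `Recover`$\big((\pi_e)_{e\in F}\big)$

1. Find vectors $v_{a,y}$, for $a\in[M]$ and $y\in\Sigma$, that maximize
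$$\sum_{e=(a,b)\in F}\ \sum_{(y,z)\in\pi_e}\langle v_{a,y},v_{b,z}\rangle$$
to within an additive 1, subject to $(v_{a,y})_{y\in\Sigma}$ being orthonormal for each $a$.
2. For each $(a,y)$, output the word whose $b$-th symbol is a $z\in\Sigma$ minimizing $\|v_{a,y}-v_{b,z}\|$.

---

The dimension of the vectors is unrestricted. Both steps depend only on their Gram matrix, so by Fact 3.5 the algorithm runs in time $\mathrm{poly}(M,|\Sigma|)$. It outputs $M|\Sigma|$ words.

**Lemma 3.8.** *Every word $w$ that violates at most $t$ edges is within Hamming distance $48t+12$ of some output of* `Recover`.

*Proof.* Let $u_a=v_{a,w_a}$. Replace all of $u_1,\dots,u_M$ by a single new unit vector orthogonal to all existing vectors. The solution remains feasible, so the objective gains at most 1. We compute the gain on each edge $e=(a,b)$, using that $\pi_e$ is a matching.

- If $w$ does not violate $e$, then only the term $\langle u_a,u_b\rangle$ is affected, and it becomes 1. The gain is $\frac12\|u_a-u_b\|^2$.
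- If $w$ violates $e$, then at most two terms are affected, and they become 0. The gain is at least $-2\ge\frac12\|u_a-u_b\|^2-4$.

Summing over the edges gives $\sum_{(a,b)\in F}\|u_a-u_b\|^2\le8t+2$. By (1), some position $a$ satisfies
$$\sum_{b\in[M]}\|u_a-u_b\|^2\le24t+6.$$
Consider the word output for $(a,w_a)$. If its $b$-th symbol is $z\ne w_b$, then $v_{b,z}$ is at least as close to $u_a$ as $u_b$ is. Thus $\sqrt2=\|u_b-v_{b,z}\|\le2\|u_a-u_b\|$, and $b$ contributes at least $\frac12$ to the last sum. There are at most $48t+12$ such positions. $\square$

### 3.5 The Full Protocol

Let $L=\lceil\log(4|X|/\beta)\rceil$ and $\theta=\sqrt{nL}$. We assume that $L\le n$. Otherwise no element has frequency $\theta/\varepsilon$ or more, and the empty list is a valid answer. We set the remaining parameters as follows:

- $s$ is the least positive integer with $s^s\ge2^L$, and $M=(30\lceil\sqrt s\rceil)^2$;
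- $q$ and $B$ are the least powers of two with $q\ge sM$ and $B\ge n/\theta$;
- $\Sigma=[q]\times[q]$ and $N=\min\{|X|,BMq^2\}$.

Then $900s\le M\le3600s$, $q=O(L^2)$, and $q^s\ge|X|$. Since $s\log s=O(L)$, we also have $M\log q=O(L)$.

Let $\tau$ be the bound of Lemma 3.6 for $R=|F|$, $K=q^4$, and $\gamma=2^{-L}$. Let $\Delta_0$ be the bound of Corollary 3.7 for $\gamma=\beta/2N$. Define
$$\eta=4M\tau/s\qquad\text{and}\qquad\Delta=\max\{4\eta,3\Delta_0\}.$$
Observe that $\eta\ge\tau\ge\theta$ and that $\Delta=\Theta(\sqrt{nL}/\varepsilon)$.

---

**Algorithm** `PrivateEdgeSketch`

**Public randomness:** An $(s+1)$-wise independent $g:X\to[B]$ and pairwise independent $h_1,\dots,h_M:X\to[q]$, all chosen independently.

**Notation:** The word $w(x)\in\Sigma^M$ has symbols $w_a(x)=(h_a(x),\mathrm{Enc}(x)_a)$.

1. Run `Tables` with one map $\varphi_e(x)=(g(x),w_a(x),w_b(x))$ for each edge $e=(a,b)\in F$.
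2. For each bucket $j\in[B]$:

   (a) For each $e\in F$, let $\pi_e$ consist of the pairs $(y,z)$ whose entry in the matrix $T_e(j,\cdot,\cdot)$ is strictly larger than all other entries in its row and column.

   (b) Run `Recover` on these matchings. Apply the Reed–Solomon decoder to the second components of each output word. Add every element of $X$ so obtained to a candidate set $H$.
3. Run `Oracle` with $\gamma=\beta/2N$ and independent randomness.
4. Return $\mathrm{Est}=\{(x,\hat f(x)):x\in H,\ \hat f(x)\ge2\Delta/3\}$, truncated to at most $3n/\Delta$ pairs.

---

Each user sends one bit for Step 1 and one bit for Step 3. Neither bit depends on other messages, so the protocol is non-interactive and $\varepsilon$-LDP.

**Theorem 3.9** (cf. [5, Theorem 3.13]). *For every $S\in X^n$, algorithm* `PrivateEdgeSketch` *returns a list* $\mathrm{Est}$ *of length $O(n/\Delta)=O(\sqrt n)$ such that, with probability at least $1-\beta$:*

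1. *Each $(x,\hat f(x))\in\mathrm{Est}$ satisfies $|\hat f(x)-f_S(x)|\le O\Big(\frac1\varepsilon\sqrt{n\log\frac{\min\{n,|X|\}}\beta}\Big)$.*
2. *Each $x$ with $f_S(x)\ge\Delta=O\Big(\frac1\varepsilon\sqrt{n\log\frac{|X|}\beta}\Big)$ appears in* $\mathrm{Est}$.

*Each user sends two bits. Up to factors of $\mathrm{poly}(\log n,L)$, the server uses time $n$ and memory $\sqrt n$, and each user uses constant time, memory, and public randomness.*

For $\beta\ge1/|X|$ these resource bounds are $\tilde O(n)$, $\tilde O(\sqrt n)$, and $\tilde O(1)$. Section 4 obtains the same bounds for every $\beta$.

*Proof.* Fix $x\in X$. Call a position $a\in[M]$ *crowded* if at least $\theta$ users hold elements $x'\ne x$ with $g(x')=g(x)$ and $h_a(x')=h_a(x)$. Call an edge $e\in F$ *noisy* if some entry of $T_e(g(x),\cdot,\cdot)$ differs from its true count by more than $\eta$. We consider two events.

> **Event $E_1(x)$ (over the hash functions):** Fewer than $s$ positions are crowded.

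For $x'\neq x$, define the weight $\omega(x')=\min\{1,f_S(x')/\theta\}$, and let $I(x')$ indicate that $g(x')=g(x)$. The weights sum to at most $n/\theta\le B$. The indicators are $s$-wise independent with mean $1/B$. Let $\Lambda=\sum_{x'\ne x}\omega(x')I(x')$.

If $P$ is a product of $\ell<s$ of the indicators, then $\mathbb E[P\Lambda]\le(\ell+1)\mathbb E[P]$. Indeed, each element occurring in $P$ contributes at most $\mathbb E[P]$, and all other elements together contribute at most $\mathbb E[P]$. Expanding $\Lambda^\ell$ gives $\mathbb E[\Lambda^{\ell+1}]\le(\ell+1)\mathbb E[\Lambda^\ell]$, and so $\mathbb E[\Lambda^s]\le s!$.

At a crowded position, the elements colliding with $x$ have total weight at least 1. Given $g$, Markov's inequality shows that each position is crowded with probability at most $\Lambda/q$, and the positions are independent. Therefore
$$\Pr[E_1(x)\text{ fails}]\le\binom Ms\frac{\mathbb E[\Lambda^s]}{q^s}\le\Big(\frac Mq\Big)^s\le s^{-s}\le2^{-L}.$$

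> **Event $E_2(x)$ (over the randomness of `Tables`):** Fewer than $s$ edges are noisy.

Fix the hash functions and apply Lemma 3.6 with $C_e=\{g(x)\}\times\Sigma^2$. Except with probability $2^{-L}$, the maximum errors on these sets sum to at most $|F|\tau\le s\eta$, in which case $E_2(x)$ holds.

By a union bound, both events hold for all $x\in X$ except with probability $2|X|2^{-L}\le\beta/2$. Assume that they do. We show that every $x$ with $f_S(x)\ge4\eta$ belongs to $H$.

Let $e=(a,b)$ be an edge that is not noisy and has no crowded endpoint. In the matrix $T_e(g(x),\cdot,\cdot)$, the entry at $(w_a(x),w_b(x))$ is at least $3\eta$. Any other cell in its row or column counts only elements $x'\ne x$ that collide with $x$ at $a$ or at $b$. Its entry is therefore less than $\theta+\eta\le2\eta$. Hence $w(x)$ does not violate $e$ in bucket $g(x)$.

It follows that $w(x)$ violates at most $(s-1)+8(s-1)$ edges. By Lemma 3.8, some output word differs from $w(x)$ in at most
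$$48\cdot9(s-1)+12\le432s\le(M-s)/2$$
positions. Decoding that word puts $x$ in $H$.

The set $H$ has at most $N$ elements and is independent of Step 3. So, except with probability $\beta/2$, all of its elements are estimated to within $\Delta_0$. Since $L\le n$, we have $N\le\min\{|X|,n^{O(1)}\}$, which proves item 1. Since $\Delta_0\le\Delta/3$, every element of frequency at least $\Delta$ passes the threshold in Step 4. Every element that passes has frequency at least $\Delta/3$, so no truncation occurs. This proves item 2.

Finally, Steps 1 and 3 use $\sqrt n\cdot\mathrm{poly}(L)$ table cells in total. Step 2 solves $B=O(\sqrt n)$ instances of size $\mathrm{poly}(L)$, and Step 4 takes $|H|\le\sqrt n\cdot\mathrm{poly}(L)$ medians of $O(L)$ values. A user evaluates four hash functions and two code symbols. $\square$

## 4 Very Small Failure Probabilities

The analysis in [5] bounds the probability of each bad event by $1/|X|$. Smaller $\beta$ can then be reached by padding the domain, which introduces powers of $\log(1/\beta)$ into the resource bounds, just as in Theorem 3.9. For completeness we remove these factors by repetition. Here the server reads each reported bit once, table by table, so we take the public assignment of users to tables to be given as lists.

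**Fact 4.1** (Misra–Gries [13]). *A stream of $m$ items can be summarized deterministically, in amortized $O(\log(k+1))$ operations per item, by at most $k$ items with counters. No item is overcounted, and no item is undercounted by more than $m/(k+1)$, where absent items have count 0.*

**Theorem 4.2.** *For every $\beta$, the guarantees of Theorem 3.9 are achieved by a non-interactive $\varepsilon$-LDP protocol with server time $\tilde O(n)$ and server memory $\tilde O(\sqrt n)$. Each user sends two bits and uses $\tilde O(1)$ time, memory, and public randomness.*

*Proof.* We may assume that $\beta<1/|X|$ and $L\le n$. Let $L_0=\lceil\log|X|\rceil+8$ and $J=\lceil8L/L_0\rceil\le L$. Keep $\theta$ and $B$ as before, but define $s,M,q$ using $L_0$ in place of $L$, so that they are $\tilde O(1)$.

Draw $J$ independent copies of $(g,h_1,\dots,h_M)$, and use all $J|F|$ resulting maps in one run of `Tables`. A user needs only the hash functions of her own table. Let $\tau$ be the bound of Lemma 3.6 for $R=J|F|$, $K=q^4$, and $\gamma=2^{-L}$. Since $JL_0=O(L)$, we still have $\theta\le\tau=O(\sqrt{nL}/\varepsilon)$. Set $\eta=16M\tau/s$.

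*Candidates.* Fix $x$. Except with probability $2^{-L}$, the maximum errors in the buckets of $x$ sum to at most $4MJ\tau=sJ\eta/4$. In that case $E_2(x)$ fails in fewer than $J/4$ copies. The event $E_1(x)$ fails in each copy independently with probability at most $2^{-L_0}$. It therefore fails in $J/4$ or more copies with probability at most $2^{J-JL_0/4}\le2^{-L}$. So, except with probability $\beta/2$, every $x$ with $f_S(x)\ge4\eta$ is a candidate in more than $J/2$ copies.

The server processes one copy at a time. Each copy yields a set of at most $N_0=BMq^2$ candidates, which is fed to a Misra–Gries summary with $2N_0$ counters. Let $H$ be the set of items stored at the end. It contains every element found by more than $J/2$ copies. This takes memory $\tilde O(B)$ and time $\tilde O(n+JB)=\tilde O(n)$, because $B=O(\sqrt{n/L})$.

*Estimates.* Run `Oracle` with $\gamma=\beta/2N$, where now $N=\min\{|X|,2N_0\}$. It has $R=\Theta(L)$ tables of size $O(\sqrt{n/L})$. The server computes them one at a time and evaluates each on all of $H$, in total time $\tilde O(n+RB)=\tilde O(n)$.

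In place of a median, the server rounds each value down to a multiple of $2\Delta_0$ and feeds it to a summary with 8 counters kept for that candidate. Suppose the conclusion of Corollary 3.7 holds for $x$. The accurate values round to at most two numbers, one of which occurs more than $3R/8$ times. Any number other than these two occurs fewer than $R/4$ times. The counters err by at most $R/9$, so the largest counter belongs to the rounding of an accurate value. This number is within $3\Delta_0$ of $f_S(x)$, and we use it as $\hat f(x)$.

The proof now finishes as in Theorem 3.9, with $3\Delta_0$ in place of $\Delta_0$. $\square$
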